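\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Tilting summands of Lie powers for $\GL(2,K)$ via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011 K.~Erdmann and M.~Johnson proved three theorems on the tilting summands of the Lie powers of the natural module for $\GL(2,K)$, where $K$ is an infinite field of characteristic $p>0$. Their proofs draw on structure theorems for free Lie algebras, on a modular version of Klyachko's theorem and on the injective modules for Schur algebras. Here all three theorems are proved by one elementary method: a summand is split off by writing down a Lie monomial and contracting it with the determinant form. The method also settles some cases in degree $2p^e$ which were left out of the original statements.
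\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an infinite field of prime characteristic $p$, and let $G=\GL(2,K)$ act on its natural module $E$. The tensor power $E^{\otimes r}$ is a direct sum of indecomposable tilting modules $T(\lambda)$, and the labels which occur are the $p$-regular partitions $\lambda=(\lambda_1,\lambda_2)$ of $r$. (Regularity excludes only the case $p=2$, $\lambda_1=\lambda_2$.) The Lie products of $r$ elements of $E$ span a submodule $L^r(E)$ of $E^{\otimes r}$, the $r$th Lie power. We are concerned with the question of when $T(\lambda)\mid L^r(E)$, where $U\mid V$ signifies that $V$ has a direct summand isomorphic to $U$.

The corresponding question in characteristic zero was answered, for all general linear groups, by Klyachko~\cite{K}. In characteristic $p$, Donkin and Erdmann~\cite{DE} expressed the multiplicities through Brauer characters when $p\nmid r$, and Bryant and Johnson~\cite{BJ} obtained an analogue of Klyachko's theorem in degrees other than $p^e$ and $2p^e$. These exceptional degrees were then studied for $\GL(2,K)$ by Erdmann and Johnson~\cite{EJ}. We give short proofs of their Theorems A, B and C, in the following slightly stronger form. We write $D$ for the one-dimensional determinant module.

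\begin{thmA}
Suppose that $p\neq 3$ and $r>6$, and let $\lambda=(\lambda_1,\lambda_2)$ be a $p$-regular partition of $r$.
\begin{itemize}
\item[(i)] When $r=p$ or $r$ is not a power of $p$, we have $T(\lambda)\mid L^r(E)$ precisely for $\lambda\neq (r)$.
\item[(ii)] When $r=p^e$ with $e\geq 2$, we have $T(\lambda)\mid L^r(E)$ precisely for $\lambda\neq (r),(r-1,1)$.
\item[(iii)] For any distinct pairs $(s_1,t_1),\ldots,(s_l,t_l)$ of positive integers with $2s_i+3t_i=r$, we have $\bigoplus_{i=1}^l \bigl(E^{\otimes t_i}\otimes D^{\otimes (s_i+t_i)}\bigr)\mid L^r(E)$.
\end{itemize}
\end{thmA}

Taking $p=2$, and restricting to $\SL(2,K)$ in (iii), gives \cite[Theorem A]{EJ}. That theorem was derived from a decomposition of Lie powers due to St\"ohr~\cite[Corollary 9.2]{S}, together with the next result, which is \cite[Theorem B]{EJ}.

\begin{thmB}
Let $p$ be any prime and let $r\geq 2$. Then $T(r-1,1)$ fails to be a summand of $L^r(E)$ precisely when $r=p^e$ with $e\geq 2$.
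\end{thmB}

The proof in \cite{EJ} determines the submodule generated by a highest weight vector, uses the socle of $T(r-1,1)$ to obtain an embedding, and splits the embedding by an injectivity theorem. We replace these three steps by the single identity \eqref{binom}. Finally, in characteristic $3$ we have the following.

\begin{thmC}
Suppose that $p=3$. If $\lambda=(\lambda_1,\lambda_2)$ is a partition of $r$ with $\lambda_2\geq 2$ and $\lambda_1-\lambda_2\geq 2$, then $T(\lambda)\mid L^r(E)$.
\end{thmC}

Theorem C of \cite{EJ} concerns odd $p$ and degrees $r>p$ of the form $p^e$ or $2p^e$; it was deduced from \cite{BJ} and a theorem of St\"ohr and Vaughan-Lee~\cite{SV} by passing to $\GL(r,K)$. Its parts (i) and (iii), in which $p>3$ and hence $r>6$, are contained in Theorem A above. Its parts (ii) and (iv), in which $p=3$, are contained in Theorems B and C above. In degree $2p^e$ we also obtain the partitions $(p^e,p^e)$ for $p>3$, and $(p^e+1,p^e-1)$ and $(p^e+2,p^e-2)$ for $p=3$, which are excluded there.

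None of the results just mentioned is used in our proofs. From representation theory we need only Fitting's lemma and the basic facts listed in 2.1. Section 2 sets up the contractions, Section 3 prepares for Theorem A, Section 4 proves Theorems B and A, and Section 5 proves Theorem C.

Several ingredients have earlier sources. The identities \eqref{rules} are the usual Temperley--Lieb relations, and Lemma \ref{split} is an instance of the familiar principle that tilting summands are detected by a pairing of highest weight vectors (see \cite{AST}). The use of elements of degrees $2$ and $3$ in Proposition \ref{tensor} is suggested by \cite{S} and \cite{EJ}. For $t=1$ and $p=2$ the monomials in that proposition were used by Chen and Wu~\cite{CW} to decompose loop spaces; see \cite{BW} for related calculations. Brackets of two Lie powers, as in \eqref{bracket}, are exploited in \cite{KS} and \cite[Section 5]{EJ}. The coefficient count in the negative case of Theorem B is taken from the proof of \cite[Lemma 4.3]{EJ}.

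\section{Tilting modules and contractions for $\GL(2,K)$}

{\bf 2.1 } \ All modules are finite-dimensional homogeneous polynomial $KG$-modules. The weights of a given degree are ordered by their first entries. We write $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ for the simple, Weyl and dual Weyl modules of highest weight $\lambda$. A module is \emph{tilting} if it can be filtered by Weyl modules and also by dual Weyl modules. The following facts are standard (see \cite{G} and \cite[Section 1]{D}).

\begin{itemize}
\item[(2.1a)] A module is the direct sum of its weight spaces. Submodules and homomorphisms respect this decomposition.
\item[(2.1b)] The indecomposable tilting modules are the $T(\lambda)$, and $T(\lambda)$ has highest weight $\lambda$. Hence a tilting module of highest weight $\lambda$ has $T(\lambda)$ as a summand. Tensor products of tilting modules are tilting.
\item[(2.1c)] If $\lambda_1-\lambda_2<p$ then $L(\lambda)\cong\Delta(\lambda)\cong\nabla(\lambda)$. In particular, $E$ and $D$ are tilting.
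\end{itemize}

Let $x,y$ be the standard basis of $E$, of weights $(1,0)$ and $(0,1)$. Products in the tensor algebra are written by juxtaposition, so the words of length $r$ in $x$ and $y$ form a basis of $E^{\otimes r}$. For $m,k\geq 0$ put
$$M(m,k)=E^{\otimes m}\otimes D^{\otimes k}.$$
We regard this as the vector space $E^{\otimes m}$, with the action of $g\in G$ multiplied by $(\det g)^k$. It is a tilting module of highest weight $(m+k,k)$, and this weight space is spanned by $x^m$. We may therefore identify $T(m+k,k)$ with \emph{an indecomposable summand of $M(m,k)$ containing $x^m$}.

\medskip
{\bf 2.2 } \ We write $[u,v]=uv-vu$, and longer brackets are left-normed. Put
$$z=[y,x]=yx-xy,$$
so that $gz=(\det g)z$ for $g\in G$. Define a homomorphism $\varepsilon:E^{\otimes 2}\to D$ by $\varepsilon(yx)=1$, $\varepsilon(xy)=-1$ and $\varepsilon(xx)=\varepsilon(yy)=0$. For $1\leq i<n$, the \emph{contraction} $c_i$ applies $\varepsilon$ in positions $i$ and $i+1$:
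$$c_i(v_1\cdots v_n)=\varepsilon(v_iv_{i+1})\,v_1\cdots v_{i-1}v_{i+2}\cdots v_n \qquad (v_j\in E).$$
It is a homomorphism $M(n,k)\to M(n-2,k+1)$ for every $k$. For $v\in E$ and any tensor $w$ we have
\begin{equation}\label{rules}
c_1(zvw)=c_2(vzw)=2vw,\qquad c_2(zvw)=c_1(vzw)=-vw,
\end{equation}
as one sees by taking $v=x$ and $v=y$.

By a \emph{Lie monomial of type $(m,k)$} we mean an iterated bracket, with any bracketing, having $m$ entries $x$ and $k$ entries $z$. It is an element of $L^{m+2k}(E)$ of weight $(m+k,k)$. Any composite of $k$ contractions sends every tensor of this weight to a scalar multiple of $x^m$.

\begin{lemma}\label{split}
Let $u$ be a Lie monomial of type $(m,k)$, and let $\gamma$ be a composite of $k$ contractions with $\gamma(u)\neq 0$. Then $T(m+k,k)\mid L^{m+2k}(E)$.
\end{lemma}

\begin{proof}
Let $f(v_1\cdots v_m)$ be the result of replacing the $m$ entries $x$ of $u$ by $v_1,\ldots,v_m\in E$, leaving the entries $z$ alone. Since $gz=(\det g)z$, this defines a homomorphism $f:M(m,k)\to L^{m+2k}(E)$, and $f(x^m)=u$. Put $T=T(m+k,k)$. The composite
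$$T\hookrightarrow M(m,k)\stackrel{f}{\longrightarrow}L^{m+2k}(E)\stackrel{\gamma}{\longrightarrow}M(m,k)\twoheadrightarrow T$$
multiplies $x^m$ by a non-zero scalar, so it is not nilpotent. By Fitting's lemma it is an automorphism of $T$, and the result follows.
\end{proof}

Under a mild extra condition, one monomial gives summands in infinitely many degrees.

\begin{lemma}\label{extend}
In Lemma \ref{split}, suppose also that $m\geq 2$, $k\geq 1$, and that none of the contractions in $\gamma$ involves either of the last two positions. Then $T(m+l,l)\mid L^{m+2l}(E)$ for all $l\geq k$.
\end{lemma}

\begin{proof}
By induction it suffices to show that $[u,z]$ and $\gamma c_2$ satisfy the same hypotheses, with $k+1$ in place of $k$. As $[u,z]$ has degree at least $6$, the map $\gamma c_2$ does not involve the last two positions. Thus $\gamma c_2(uz)$ has the form $wz$. It is also a multiple of $x^m$, so it is zero. Since $c_2(zu)=-u$ by \eqref{rules}, we obtain $\gamma c_2([u,z])=\gamma(u)\neq 0$.
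\end{proof}

\medskip
{\bf 2.3 } \ For $n\geq 2$ let $\zeta_n=[z,x,\ldots,x]=[y,x,\ldots,x]\in L^n(E)$. This is a Lie monomial of type $(n-2,1)$. Left and right multiplication by $x$ commute, so the binomial theorem gives
\begin{equation}\label{zeta}
\zeta_n=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}x^jyx^{n-1-j}.
\end{equation}
The left-normed brackets in $x$ and $y$ span $L^n(E)$. Hence $(n,0)$ is not a weight of $L^n(E)$, and the highest weight is $(n-1,1)$, with weight space $K\zeta_n$.

\begin{lemma}
For $1\leq i<n$ and $a>b\geq 3$ we have
\begin{align}
c_i(\zeta_n)&=(-1)^{i-1}\binom{n}{i}x^{n-2},\label{binom}\\
c_1c_b([\zeta_b,\zeta_a])&=-b\,x^{a+b-4}.\label{bracket}
\end{align}
\end{lemma}

\begin{proof}
Only the terms $j=i-1$ and $j=i$ of \eqref{zeta} survive $c_i$. They contribute $(-1)^{i-1}\binom{n-1}{i-1}$ and $(-1)^{i-1}\binom{n-1}{i}$ to the coefficient of $x^{n-2}$, which proves \eqref{binom}.

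A word survives $c_1c_b$ only if it has one $y$ in positions $\{1,2\}$ and another in positions $\{b,b+1\}$. No word of $\zeta_a\zeta_b$ qualifies, since it has just one $y$ among its first $a\geq b+1$ letters. The terms of $\zeta_b\zeta_a$ which qualify are
$$\bigl(yx-(b-1)xy\bigr)\,x^{b-3}\,(xy)\,x^{a-1},$$
and $\varepsilon$ sends the two factors in parentheses to $b$ and $-1$. This proves \eqref{bracket}.
\end{proof}

\section{Lie powers in characteristic other than $3$}

Throughout this section $p\neq 3$. We first prove part (iii) of Theorem A, and then treat the partitions with $\lambda_2\geq 2$.

\begin{proposition}\label{tensor}
Let $(s_1,t_1),\ldots,(s_l,t_l)$ be distinct pairs of positive integers with $2s_i+3t_i=r$. Then $\bigoplus_{i=1}^l M(t_i,s_i+t_i)\mid L^r(E)$.
\end{proposition}

\begin{proof}
Put $\sigma=c_1+c_2$, and write $\bar v=[z,v]$ for $v\in E$. By \eqref{rules},
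\begin{equation}\label{sigma}
\sigma(zvw)=vw,\qquad \sigma(\bar vw)=0,\qquad c_1(\bar vw)=3vw.
\end{equation}
Thus $\sigma$ deletes an initial factor $z$ and annihilates a product with initial factor $\bar v$. For $s,t\geq 1$ with $2s+3t=r$, define homomorphisms
$$M(t,s+t)\stackrel{f_{s,t}}{\longrightarrow}L^r(E)\stackrel{h_{s,t}}{\longrightarrow}M(t,s+t)$$
by
$$f_{s,t}(v_1\cdots v_t)=[\bar v_1,\underbrace{z,\ldots,z}_{s},\bar v_2,\ldots,\bar v_t],\qquad h_{s,t}=c_t\cdots c_2c_1\sigma^s.$$
The bracket is expanded by placing each successive entry either at the right-hand end or, with a change of sign, at the left-hand end. Every term is a product of $s$ factors $z$ and the $\bar v_j$ in some order. Since $s\geq 1$, the only term which begins with $s$ factors $z$ is $(-1)^sz^s\bar v_1\cdots\bar v_t$.

By \eqref{sigma}, $\sigma^s$ annihilates any such product which begins with fewer than $s$ factors $z$, and $h_{s,t}(z^s\bar v_1\cdots\bar v_t)=3^tv_1\cdots v_t$. Therefore
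$$h_{s,t}f_{s,t}=(-1)^s3^t\cdot{\rm id},\qquad h_{s,t}f_{s',t'}=0\quad\mbox{if } s'<s.$$
Order the pairs so that $s_1>\cdots>s_l$. The matrix $(h_{s_i,t_i}f_{s_j,t_j})_{i,j}$ is then triangular with invertible diagonal entries. It is thus an automorphism of $\bigoplus_i M(t_i,s_i+t_i)$ which factors through $L^r(E)$.
\end{proof}

\begin{proposition}\label{most}
Let $r>6$ and let $\lambda=(m+k,k)$ be a $p$-regular partition of $r$ with $k\geq 2$. Then $T(\lambda)\mid L^r(E)$.
\end{proposition}

\begin{proof}
Suppose that $m\geq 3$. The monomial $[\zeta_3,\zeta_{m+1}]$ has type $(m,2)$, and $c_1c_3$ sends it to $-3x^m\neq 0$ by \eqref{bracket}. Only the first four of the $m+4$ positions are involved, so Lemma \ref{extend} applies.

If $m=1$ or $m=2$ then $s=(r-3m)/2$ is a positive integer. Proposition \ref{tensor} for the pair $(s,m)$ gives $M(m,k)\mid L^r(E)$, and $T(\lambda)$ is a summand of $M(m,k)$.

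If $m=0$ then $r$ is even, and $p$ is odd since $\lambda$ is $p$-regular. The pair $((r-6)/2,2)$ gives $M(2,k-1)\mid L^r(E)$. As $\varepsilon(z)=2\neq 0$, the submodule $Kz\cong D^{\otimes k}=T(\lambda)$ is a summand of $M(2,k-1)$.
\end{proof}

\section{The summand $T(r-1,1)$ in arbitrary characteristic}

We now drop the restriction on $p$ and consider the highest weight of $L^r(E)$.

\begin{thmB}
Let $p$ be any prime and let $r\geq 2$. Then $T(r-1,1)$ fails to be a summand of $L^r(E)$ precisely when $r=p^e$ with $e\geq 2$.
\end{thmB}

\begin{proof}
Suppose first that $r=p^eq$, where $e\geq 0$, $q>1$ and $p\nmid q$. From $(1+X)^r=(1+X^{p^e})^q$ in $K[X]$ we see that $\binom{r}{p^e}=q\neq 0$ in $K$. Hence $c_{p^e}(\zeta_r)\neq 0$ by \eqref{binom}, and $T(r-1,1)\mid L^r(E)$ by Lemma \ref{split}.

Next let $r=p$. Since $L^p(E)$ has highest weight $(p-1,1)$, each of its composition factors is both a Weyl module and a dual Weyl module, by (2.1c). So $L^p(E)$ is tilting, and $T(p-1,1)\mid L^p(E)$ by (2.1b).

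Finally let $r=p^e$ with $e\geq 2$. Then $(1-X)^{r-1}=1+X+\cdots+X^{r-1}$ in $K[X]$, so all the coefficients in \eqref{zeta} equal $1$. Let $g\in\SL(2,K)$ send $x$ to $x+y$ and fix $y$. In
$$g\zeta_r=\sum_{j=0}^{r-1}(x+y)^jy(x+y)^{r-1-j}$$
the coefficient of a word is the number of letters $y$ in it. Hence the component of $g\zeta_r$ of weight $(r-p,p)$ is zero. On the other hand, the submodule $T(r-1,1)$ of $M(r-2,1)$ contains $g(x^{r-2})=(x+y)^{r-2}$. The component $w$ of this vector of weight $(r-p,p)$ is the sum of all words of length $r-2$ with $p-1$ letters $y$, and $w\neq 0$ because $r>p$. Any homomorphism $T(r-1,1)\to L^r(E)$ sends $x^{r-2}$ into $K\zeta_r$, hence sends $g(x^{r-2})$ into $Kg\zeta_r$, and so annihilates $w$ by (2.1a). Thus $T(r-1,1)$ does not even embed in $L^r(E)$.
\end{proof}

All the parts of Theorem A are now available.

\begin{proof}[Proof of Theorem A]
The module $T(r)$ is not a summand, because $(r,0)$ is not a weight of $L^r(E)$. Theorem B decides the case $\lambda=(r-1,1)$, and every other $\lambda$ is covered by Proposition \ref{most}. This gives (i) and (ii). Part (iii) is Proposition \ref{tensor}.
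\end{proof}

\section{Lie powers in characteristic $3$}

When $p=3$ the scalar in \eqref{bracket} vanishes for $b=3$, so we use $b=4$ instead.

\begin{thmC}
Suppose that $p=3$. If $\lambda=(\lambda_1,\lambda_2)$ is a partition of $r$ with $\lambda_2\geq 2$ and $\lambda_1-\lambda_2\geq 2$, then $T(\lambda)\mid L^r(E)$.
\end{thmC}

\begin{proof}
Put $m=\lambda_1-\lambda_2$ and choose $u$ and $\gamma$ from the following table. The last column comes from \eqref{binom} and \eqref{bracket}.
$$
\begin{array}{c|c|c|c|c}
m & u & \mbox{type of } u & \gamma & \gamma(u)\\ \hline
2 & \zeta_4 & (2,1) & c_1 & 4x^2\\
3 & \zeta_5 & (3,1) & c_1 & 5x^3\\
4 & \zeta_6 & (4,1) & c_3 & 20x^4\\
\geq 5 & [\zeta_4,\zeta_m] & (m,2) & c_1c_4 & -4x^m
\end{array}
$$
In each row $\gamma(u)\neq 0$, and $\gamma$ involves neither of the last two positions. Lemma \ref{extend} with $l=\lambda_2$ completes the proof.
\end{proof}

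For $r>6$, Theorems A, B and C decide whether $T(\lambda)\mid L^r(E)$ for every $p$-regular $\lambda\neq(r)$, except when $p=3$ and $\lambda_1-\lambda_2\leq 1$. We make no claim in that case, which is also excluded in \cite[Theorem C]{EJ}.

\end{document}
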